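# A maximum principle in Bellman form for nonsmooth path-dependent stochastic control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a global stochastic maximum principle for an arbitrary control set, a controlled diffusion coefficient, and data that are merely Lipschitz functionals of the whole path, such as functions of the running maximum. The diffusion matrix must have full rank almost everywhere along the optimal pair. No second-order adjoint is needed. The first-order adjoint solves an anticipated backward inclusion driven by a random measure, and the optimal control minimizes the Bellman Hamiltonian with the Hessian replaced by $q\sigma^{-1}$. For $C^2$ path functionals we remove the rank condition. The resulting condition is strictly stronger than Peng's, even for Markovian problems. Point delays in the control are allowed.

## 1. Introduction

When the control set is not convex and the control enters the diffusion, the standard necessary condition for optimality is Peng's maximum principle [22]. It rests on a second-order expansion and requires $C^2$ data. This excludes running maxima, drawdowns and kinked payoffs. In deterministic control, Lipschitz data suffice (Clarke [4]). We address the corresponding stochastic problem.

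### Previous results

- **Nonsmooth data.** Mezerdi [21], Bahlali, Djehiche and Mezerdi [1], and Menoukeu-Pamen and Tangpi [20] treat Markovian systems whose diffusion is not controlled.
- **Path dependence, convex control set.** Hu and Peng [13] treat differentiable functionals. Guatteri and Masiero [8], following [10], treat delays given by general measures, using an anticipated backward equation driven by a measure. They point out that dependence on the supremum of the path is not covered. The extensions [3, 17, 18] also assume a convex control set and differentiable data.
- **Path dependence, nonconvex control set.** Meng, Shi, Wang and Zhang [19] treat one point delay in the state and the control, together with an exponential moving average. Guatteri and Masiero [9] treat functions of an integral of the past state against a fixed measure. Mean-field and forward-backward versions are in [11, 16]. These works need $C^2$ data and give conditions of Peng's form.
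- **The form of the condition.** An optimal control minimizes the Bellman Hamiltonian when the value function is smooth. For Markovian $C^2$ data, viscosity theory adds one scalar inequality to Peng's condition [23, Chapter 5]; it is $\operatorname{tr}R\ge0$ in the notation below. Ji and Xue [15] avoid the second-order adjoint for a class of linear-quadratic problems.

### What is new

To our knowledge, the following results are new.

1. Theorem 1 is a maximum principle for Lipschitz data, a controlled diffusion and an arbitrary control set. It holds for general path functionals.
2. Theorem 2 covers general $C^2$ path functionals with no rank condition. It includes the systems of [9, 19, 22] with deterministic coefficients, and it strengthens the conclusion from Peng's form to Bellman's.

Neither theorem assumes any regularity of a value function. Section 3 shows that the strengthening is strict, and that the conclusion can fail if both the rank condition and the $C^2$ condition are dropped. Our coefficients are deterministic, and the proofs use this.

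### Method

We take from [8] the idea that the adjoint of a path-dependent problem is an anticipated backward equation driven by a measure. Here the measure is random and unknown, and we extract it from optimality by the Hahn–Banach theorem.

In place of a spike variation, we mix in a second control with weight $\varepsilon^2$. This normally moves the state by order $\varepsilon$. A rotation of the driving noises cancels that term, so second derivatives are not needed. A Girsanov drift then steers the remaining displacement, of order $\varepsilon^2$, close to any direction we choose, so first derivatives are not needed either.

Relaxation is classical [6, 7]. The Girsanov variation, and the identity $Z=\sigma^\top p$ in smooth settings, go back to Haussmann [12] and Bismut [2].

## 2. Setting and results

Let $W$ be an $m$-dimensional Brownian motion with augmented filtration $\mathbb F$, and write $\mathbb E_t=\mathbb E[\,\cdot\,|\mathcal F_t]$. Let $\mathcal C=C([0,T];\mathbb R^n)$, with $\|x\|_t=\sup_{s\le t}|x_s|$ and $\|x\|=\|x\|_T$. Its dual $\mathcal C^*$ is the space of finite $\mathbb R^n$-valued measures on $[0,T]$.

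We write $A:B=\operatorname{tr}(A^\top B)$, and $A^+$ is the Moore–Penrose inverse. "A.e." refers to $dt\otimes\mathbb P$. The space $\mathbb L^k$ consists of the progressive processes in $L^k(dt\otimes\mathbb P)$, and $\|Y\|_{\mathcal S^k}=(\mathbb E\|Y\|^k)^{1/k}$.

### The problem

Let $U$ be a separable metric space, and let $|\cdot|$ denote distance from a fixed point in $U$ or $U^r$. Fix delays $0\le d_1<\dots<d_r<T$. The *undelayed case* is $r=1$, $d_1=0$.

A control is a $U$-valued progressive process $u$ with $|u|\in\mathbb L^k$ for all $k$. It is extended to negative times by a fixed bounded Borel function. Put $\mathbf u_t=(u_{t-d_1},\dots,u_{t-d_r})$. We minimize
$$J(u)=\mathbb E\Big[h(X)+\int_0^T\ell(t,X,\mathbf u_t)\,dt\Big],$$
where
$$dX_t=b(t,X,\mathbf u_t)\,dt+\sigma(t,X,\mathbf u_t)\,dW_t,\qquad X_0=x_0 .$$
An initial history of the state can be absorbed in the coefficients. We always assume:

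**(L)** The coefficients are Borel, and continuous in $a\in U^r$. For $\phi=b,\sigma$,
$$|\phi(t,x,a)-\phi(t,y,a)|\le L\|x-y\|_t,\qquad |\phi(t,0,a)|\le L(1+|a|).$$
Moreover $|\ell(t,0,a)|\le L(1+|a|^2)$, and
$$|\ell(t,x,a)-\ell(t,y,a)|\le L(1+|a|+\|x\|_t+\|y\|_t)\|x-y\|_t,$$
$$|h(x)-h(y)|\le L(1+\|x\|+\|y\|)\|x-y\|.$$

If these bounds are uniform in $a$, one may use a bounded metric on $U$, and the moment condition disappears.

Fix an optimal pair $(\bar X,\bar u)$. For $\phi=b,\sigma,\ell$, write $\phi_t(a)=\phi(t,\bar X,a)$ and $\bar\phi_t=\phi_t(\bar{\mathbf u}_t)$. Define $Z\in\mathbb L^2$ by
$$\bar{\mathcal J}:=h(\bar X)+\int_0^T\bar\ell_t\,dt=J(\bar u)+\int_0^TZ_t\cdot dW_t .$$

### Backward equations driven by a random measure

We use two standard facts.

**(F1)** [14, Chapter VII] For a finite measure space $\mathsf S$, the dual of $L^2(\mathsf S;\mathcal C)$ is the space of weak\* measurable maps $\mathsf S\to\mathcal C^*$ with square-integrable norm. For $\mathsf S=(\Omega,\mathcal F_T,\mathbb P)$ we call this space $\mathbb M^2$.

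**(F2)** [5, Chapter VI] For $\nu\in\mathbb M^2$, the process $\nu((0,t])$ has a dual optional projection $A$. It is adapted and right-continuous, its total variation is in $L^2$, and $\mathbb E\int_{(0,T]}Y\cdot d\nu=\mathbb E\int_{(0,T]}Y\cdot dA$ for optional $Y$ with $\sup|Y|\in L^2$.

The *pair generated by* $\nu$ is the adapted solution $(p,q)\in\mathbb L^2\times\mathbb L^2$ of
$$p_t=A_T-A_t-\int_t^Tq_s\,dW_s ,$$
given by martingale representation of $A_T$. Thus $p_t=\mathbb E_t[\nu((t,T])]$.

**Lemma 1.** *Let $W'$ be a Brownian motion independent of $W$, on a product extension of $\Omega$. Let $Y=\int\beta\,dt+\int\gamma\,dW+\int\gamma'\,dW'$, with square-integrable integrands that are progressive for the joint filtration. Then*
$$\mathbb E\langle\nu,Y\rangle=\mathbb E\int_0^T(p\cdot\beta+q:\gamma)\,dt. \tag{1}$$

*Proof.* Conditioning $Y,\beta,\gamma$ on $\mathcal F_T$ changes neither side and removes the $W'$ integral. So we may assume that $Y$ is $\mathbb F$-adapted. By (F2) and integration by parts,
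$$\mathbb E\langle\nu,Y\rangle=\mathbb E[A_T\cdot Y_T]-\mathbb E\int_0^TA_t\cdot\beta_t\,dt=\mathbb E\int_0^T\big((\mathbb E_tA_T-A_t)\cdot\beta_t+q_t:\gamma_t\big)dt.\qquad\square$$

Note that (1) determines $(p,q)$ a.e.

For locally Lipschitz $f:\mathcal C\to\mathbb R$, Clarke's directional derivative and gradient are
$$f^\circ(x;y)=\limsup_{x'\to x,\ s\downarrow0}\frac{f(x'+sy)-f(x')}s,\qquad \partial f(x)=\{\mu\in\mathcal C^*:\langle\mu,\cdot\rangle\le f^\circ(x;\cdot)\}.$$
Given $(p,q)\in\mathbb L^2\times\mathbb L^2$, set
$$H_t(x)=\ell(t,x,\bar{\mathbf u}_t)+p_t\cdot b(t,x,\bar{\mathbf u}_t)+q_t:\sigma(t,x,\bar{\mathbf u}_t),\qquad \Psi(x)=h(x)+\int_0^TH_t(x)\,dt .$$

We say that $(p,q)$ *solves the adjoint inclusion* if it is generated by $\mu^h+\int_0^T\mu_s\,ds$, for measurable selections $\mu^h\in\partial h(\bar X)$ and $\mu_s\in\partial H_s(\bar X)$. Since $H_s$ depends only on the path up to time $s$, the measure $\mu_s$ is carried by $[0,s]$. Hence
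$$p_t=\mathbb E_t\Big[\mu^h((t,T])+\int_t^T\mu_s((t,s])\,ds\Big]. \tag{2}$$
For the smooth coefficients of [8], this is the anticipated adjoint equation of that paper.

### The minimum condition

Given also a symmetric matrix process $\Gamma$, define the Bellman Hamiltonian
$$G_t(a)=\ell_t(a)+p_t\cdot b_t(a)+\tfrac12\,\Gamma_t:\sigma_t(a)\sigma_t(a)^\top .$$
In the undelayed case, the minimum condition is
$$G_t(\bar u_t)=\min_{v\in U}G_t(v)\quad\text{a.e.} \tag{M}$$
With delays, let $\bar{\mathbf u}^{j,v}_s$ be $\bar{\mathbf u}_s$ with its $j$-th entry replaced by $v$. Then (M) means that for every $v\in U$, a.e.,
$$\sum_{j:\ t+d_j\le T}\mathbb E_t\big[G_{t+d_j}(\bar{\mathbf u}^{j,v}_{t+d_j})-G_{t+d_j}(\bar{\mathbf u}_{t+d_j})\big]\ge0 .$$

**Theorem 1 (Lipschitz data).** *Assume (L), and that $\bar\sigma_t$ has rank $n$ a.e. If the control is delayed, assume also that $\bar\sigma_t^+\sigma_t(a)$ is bounded, uniformly in $a$. Then the adjoint inclusion has a solution $(p,q)$ such that:*

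1. *$Z=\bar\sigma^\top p$, which determines this solution uniquely;*
2. *$\Gamma:=q\bar\sigma^+$ is symmetric, and $q=\Gamma\bar\sigma$;*
3. *(M) holds.*

The extra assumption for delayed controls holds, for example, if $\sigma$ is bounded and uniformly elliptic.

For the second theorem we assume:

**(S)** The maps $b,\sigma,\ell,h$ are twice continuously Fréchet differentiable in $x\in\mathcal C$, with bounded second derivatives.

For a continuous adapted process $\xi$, let $Y=\mathcal T\xi$ solve the equation linearized along the optimal pair:
$$Y_t=\xi_t+\int_0^t\nabla\bar b_s[Y]\,ds+\int_0^t\nabla\bar\sigma_s[Y]\,dW_s .$$
Let $B$ be a scalar Brownian motion independent of $W$. For $\mathbb F$-progressive $\mathbb R^n$-valued $\eta\in\mathbb L^4$, put $Y^\eta=\mathcal T(\int\eta\,dB)$.

**Theorem 2 ($C^2$ data, any rank).** *Assume (L) and (S).*

1. *The adjoint inclusion has a unique solution $(p,q)$. There is a unique symmetric $P\in\mathbb L^2$ such that, for all $\eta$,*
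$$\mathbb E\int_0^T\eta^\top P\eta\,dt=\mathbb E\,\nabla^2\Psi(\bar X)[Y^\eta,Y^\eta]. \tag{3}$$
2. *Put $M=P\bar\sigma-q$ and $R=\bar\sigma^\top M$. Then $R$ is symmetric and positive semidefinite a.e.*
3. *(M) holds with $\Gamma:=P-MR^+M^\top\le P$.*
4. *Fix $v$ and $j$, and let $a=\bar{\mathbf u}_t^{j,v}$ and $\delta\phi=\phi_t(a)-\bar\phi_t$. Then, a.e. on $\{t\ge d_j\}$,*
$$\delta\ell+p\cdot\delta b+q:\delta\sigma+\tfrac12P:\delta\sigma\delta\sigma^\top=G_t(a)-G_t(\bar{\mathbf u}_t)+\tfrac12(P-\Gamma):\delta\sigma\delta\sigma^\top. \tag{4}$$

In the Markovian case, Itô's formula shows that Peng's second adjoint satisfies (3), up to the sign convention. The left side of (4) is then Peng's expression. Since $\Gamma\le P$, condition (M) implies his.

If $\bar\sigma$ has rank $n$, then $\ker R=\ker M$, so $\Gamma\bar\sigma=q$. The two theorems therefore give the same $\Gamma$ when both apply.

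## 3. Examples

All three examples are undelayed, with $n=m=1$.

**The running maximum.** Let $x_t^*=\max_{s\le t}x_s$. Suppose that $b,\sigma,\ell$ are functions of $(t,x_t,x_t^*,u)$ and that $h=h(x_T,x^*_T)$. Assume that they satisfy (L) and are $C^1$ in the two state variables, and that $\bar\sigma\ne0$ a.e.

Denote derivatives in these variables by subscripts 1 and 2. The subdifferential of $x\mapsto x_s^*$ consists of the probability measures carried by the maximizers of $x$ on $[0,s]$. So for $t<T$, (2) reads
$$p_t=\mathbb E_t\Big[h_1+h_2\,\pi((t,T])+\int_t^T\big(H_{s,1}+H_{s,2}\,\pi_s((t,s])\big)ds\Big],$$
where $\pi$ and $\pi_s$ are such measures for $\bar X$ on $[0,T]$ and $[0,s]$. When the maximizer is unique, $\pi_s((t,s])=\mathbf 1\{\bar X^*_s>\bar X^*_t\}$. By Theorem 1, $\bar u_t$ minimizes
$$v\mapsto\ell_t(v)+p_tb_t(v)+\frac{q_t}{2\bar\sigma_t}\,\sigma_t(v)^2 .$$

**(M) is strictly stronger than Peng's condition.** Take $U=\mathbb R\times\{1,2\}$ and $dX=u^1dt+u^2dW$, with
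$$\ell=\tfrac12\big(x_t^2+(u^1)^2\big)-\big(\tfrac32+\tfrac{T-t}4\big)\mathbf 1_{\{u^2=2\}},\qquad h=\tfrac12x_T^2 .$$
For the candidate $u=(-X,1)$ we have $p=X$, $q=1$, $P=1+T-t$ and $\Gamma=1$ on $[0,T)$.

Peng's expression equals $\frac12(v^1+X_t)^2+\frac{T-t}4\mathbf 1_{\{v^2=2\}}\ge0$, and $R=T-t\ge0$. So the candidate passes the known tests. However, $G_t(-X_t,2)-G_t(-X_t,1)=-\frac{T-t}4<0$, so (M) rejects it.

**One of the two hypotheses is needed.** Take $T=1$, $U=[0,1]$, $dX=u\,dW$ and $X_0=0$. For $1<\gamma<2$, the Doob, Burkholder–Davis–Gundy (BDG) and Jensen inequalities give $c>0$ such that
$$\mathbb E|X_1|^\gamma\ge c\,\mathbb E\int_0^1u^\gamma dt\quad\text{for all controls }u.$$
With $h=|x_1|^\gamma$ and $\ell=-cu^\gamma$, the control $\bar u=0$ is therefore optimal. But $G_t(v)-G_t(0)=-cv^\gamma+\frac12\Gamma_tv^2$ is negative for small $v>0$, whatever $\Gamma_t$ is. Thus (M) can fail for degenerate problems with $C^{1,\alpha}$ data, for every $\alpha\in(0,1)$.

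## 4. Relaxation

We use two consequences of the BDG inequality, valid for any Brownian motion $B$.

First, suppose that $Y=\xi+\int f\,dt+\int g\,dB$ and $|f_t|+|g_t|\le c\|Y\|_t+\rho_t$. Gronwall's lemma gives, for $k\ge2$,
$$\|Y\|_{\mathcal S^k}\le C_{c,k}\big(\|\xi\|_{\mathcal S^k}+\|\rho\|_{\mathbb L^k}\big). \tag{5}$$

Second, let $T/\delta$ be an integer, and call the intervals $[k\delta,(k+1)\delta)$ *cells*. For $V=\int f\,dt+\int g\,dB$, put $\operatorname{osc}_\delta V=\max_k\sup_{0\le s\le\delta}|V_{k\delta+s}-V_{k\delta}|$. Summing over the cells gives
$$\mathbb E(\operatorname{osc}_\delta V)^4\le C\delta\big(\|f\|^4_{\mathbb L^4}+\|g\|^4_{\mathbb L^4}\big). \tag{6}$$

Let $\lambda_*>0$ be the minimum of $1/r$ and the numbers $\operatorname{dist}((d_i-d_j)/T,\mathbb Z)$, $i\ne j$. For $0<\lambda<\lambda_*$, put $\lambda_0=1-r\lambda$ and $\lambda_1=\dots=\lambda_r=\lambda$.

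Given two controls $u,u'$, put $\mathbf u^0=\mathbf u$. For $j\ge1$, let $\mathbf u^j_t$ be $\mathbf u_t$ with its $j$-th entry replaced by $u'_{t-d_j}$.

**Lemma 2.** *Take any filtered probability space, with filtration $\mathbb G$, that carries an $(r+1)m$-dimensional Brownian motion $(B^0,\dots,B^r)$. Let $u,u'$ be $\mathbb G$-progressive controls, and let $X_0=x_0$ and*
$$dX=\sum_{j=0}^r\Big(\lambda_jb(t,X,\mathbf u_t^j)\,dt+\sqrt{\lambda_j}\,\sigma(t,X,\mathbf u_t^j)\,dB^j\Big).$$
*Then*
$$\mathbb E\Big[h(X)+\sum_{j=0}^r\lambda_j\int_0^T\ell(t,X,\mathbf u^j_t)\,dt\Big]\ge J(\bar u). \tag{7}$$

*Proof.* **Step 1: interlacing the noises.** By Dirichlet's simultaneous approximation theorem, there are arbitrarily large integers $k$ for which all the numbers $(k-1)d_j/T$ are as close to integers as we wish. So we can let $\delta=T/k\to0$ with $\operatorname{dist}((d_i-d_j)/\delta,\mathbb Z)>\lambda$ for $i\ne j$.

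Let $F=\delta\mathbb Z+[0,\lambda\delta)$. The sets $F_j=F+d_j$, $j\ge1$, are disjoint. Let $F_0$ be the complement of their union. Each cell meets $F_j$ in measure $\lambda_j\delta$. Put
$$\tau_j(t)=\lambda_j^{-1}\operatorname{Leb}(F_j\cap[0,t]),\qquad W^\delta_t=\sum_{j=0}^r\sqrt{\lambda_j}\,B^j_{\tau_j(t)} .$$
Then $W^\delta$ is a Brownian motion. Since $\tau_j(k\delta)=k\delta$, its increments on the $k$-th cell are $\mathcal G_{(k+1)\delta}$-measurable and independent of $\mathcal G_{k\delta}$. Hence it is a Brownian motion for the filtration $\mathbb G^\delta$ defined on that cell by $\mathcal G_t^\delta=\mathcal G_{k\delta}\vee\sigma(W_s^\delta:s\le t)$.

**Step 2: interlacing the controls.** Call a process *$\delta$-simple* if, on the $k$-th cell, it is constant and $\mathcal G_{k\delta}$-measurable. Every vector-valued process in $\mathbb L^4$ is the $\mathbb L^4$ limit of its averages over the preceding cell, and these averages are $\delta$-simple.

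There are also finitely valued $\delta$-simple controls $u^\delta,u'^\delta$ whose distances to $u,u'$ tend to $0$ in $\mathbb L^4$. To obtain them, first project onto finitely many points of a dense sequence in $U$. Then use on each cell the value taken for the longest time on the preceding cell, and diagonalize.

On $[0,T]$, let $c=u'^\delta$ on $F$ and $c=u^\delta$ off $F$. Then $\mathbf c_t=\mathbf u_t^{\delta,j}$ for $t\in F_j$. Let $X^c$ be the state driven by $c$ and $W^\delta$.

**Step 3: convergence.** For $\phi=b,\sigma,\ell$, choose $\delta$-simple processes $\phi^{j,\delta}$ converging to $\phi(\cdot,X,\mathbf u^j)$ in $\mathbb L^4$. The $\mathbb G^\delta$-adapted process
$$\hat X=x_0+\sum_j\int\mathbf 1_{F_j}\big(b^{j,\delta}dt+\sigma^{j,\delta}dW^\delta\big)$$
agrees at grid points with
$$x_0+\sum_j\int\big(\lambda_jb^{j,\delta}dt+\sqrt{\lambda_j}\sigma^{j,\delta}dB^j\big).$$
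The latter tends to $X$ in $\mathcal S^4$. By (6), so does $\hat X$.

By continuity, (L) and uniform integrability, the residual
$$\phi(t,\hat X,\mathbf c_t)-\sum_j\mathbf 1_{F_j}(t)\phi^{j,\delta}_t$$
tends to $0$ in $\mathbb L^2$ for $\phi=b,\sigma$, and in $\mathbb L^1$ for $\phi=\ell$. By (5), $X^c-\hat X\to0$ in $\mathcal S^2$. Since $\int_0^T\mathbf 1_{F_j}\ell^{j,\delta}dt=\lambda_j\int_0^T\ell^{j,\delta}dt$, the cost of $c$ converges to the left side of (7).

**Step 4: the cost of $c$ is at least $J(\bar u)$.** Let $\alpha_k=(u^\delta_{k\delta},u'^\delta_{k\delta})$, and let $\omega_k$ be the increment path of $W^\delta$ on the $k$-th cell. For each of the finitely many possible values of $(\alpha_k)_k$, the state is a fixed measurable function of the Brownian path, by strong uniqueness. So the cost depends only on the law of $(\alpha_k,\omega_k)_k$.

The path $\omega_k$ is independent of $(\alpha_0,\omega_0,\dots,\omega_{k-1},\alpha_k)$. We can therefore reproduce this law by taking the $\omega_k$ to be the increments of $W$ and setting
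$$\alpha_k=f_k(\alpha_0,\omega_0,\dots,\alpha_{k-1},\omega_{k-1},\zeta_k).$$
Here the $f_k$ are measurable, and the $\zeta_k$ are independent uniform variables, independent of $W$. Conditionally on $(\zeta_k)_k$, the resulting control is $\mathbb F$-progressive and finitely valued, so it costs at least $J(\bar u)$. $\square$

## 5. The basic inequality

Extend $\Omega$ by an independent $rm$-dimensional Brownian motion $W'$, and let $\mathbb G$ be the joint filtration.

A *variation* consists of an $\mathbb F$-progressive control $u'$ and bounded $\mathbb F$-progressive $m\times m$ matrix processes $K_1,\dots,K_r,S$, with $S^\top=-S$. The *trivial variation* is $u'=\bar u$, $K_j=I$, $S=0$.

Fix a variation, and form $\mathbf u^j$ from $u=\bar u$ and $u'$. Write $\phi^j(t,x)=\phi(t,x,\mathbf u^j_t)$ and $K=(K_1,\dots,K_r)$.

Let $\kappa\ge1$, and let $\theta$ be an $\mathbb R^m$-valued $\mathbb G$-progressive process with $|\theta|\le\kappa$. Let $0<\varepsilon\le1/\kappa$, with $\lambda=\varepsilon^2<\lambda_*$. From now on, **constants $C$ do not depend on $\theta$, $\kappa$ or $\varepsilon$.**

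Define an orthogonal matrix process and a probability measure by
$$O=\exp\begin{pmatrix}\varepsilon^2S&-\varepsilon K\\ \varepsilon K^\top&0\end{pmatrix},\qquad \frac{d\mathbb Q}{d\mathbb P}=\exp\Big(\varepsilon^2\!\int_0^T\theta\cdot dW-\frac{\varepsilon^4}2\int_0^T|\theta|^2dt\Big).$$
By the theorems of Girsanov and Lévy,
$$(B^0,\dots,B^r)=\int O\begin{pmatrix}dW-\varepsilon^2\theta\,dt\\ dW'\end{pmatrix}$$
is a $\mathbb Q$-Brownian motion. Let $X^\varepsilon$ be the corresponding state in Lemma 2. It solves
$$dX^\varepsilon=\Big(\sum_{j=0}^r\lambda_jb^j-\varepsilon^2\Sigma\theta\Big)dt+\Sigma\,dW+\Sigma'\,dW',$$
where $(\Sigma,\Sigma')=(\sqrt{\lambda_0}\,\sigma^0,\varepsilon\sigma^1,\dots,\varepsilon\sigma^r)\,O$ and all coefficients are evaluated at $X^\varepsilon$.

Up to an error bounded by $C\varepsilon^3$,
$$O=\begin{pmatrix}I+\varepsilon^2(S-\frac12KK^\top)&-\varepsilon K\\ \varepsilon K^\top&I-\frac12\varepsilon^2K^\top K\end{pmatrix}.$$
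With $j$ running from $1$ to $r$, define
$$\hat b=\sum_j\big(b_t(\mathbf u^j)-\bar b\big),\qquad N=\big(\sigma_t(\mathbf u^j)-\bar\sigma K_j\big)_{j},$$
$$D=\bar\sigma S+\sum_j\Big(\sigma_t(\mathbf u^j)K_j^\top-\tfrac12\bar\sigma(I+K_jK_j^\top)\Big).$$
Put $w_t=1+\|\bar X\|_t+\sum_{j=0}^r|\mathbf u^j_t|$. This process belongs to every $\mathbb L^k$.

Multiplying out and using (L), we find that $\Delta=X^\varepsilon-\bar X$ satisfies
$$\begin{aligned}d\Delta={}&\big[b^0(t,X^\varepsilon)-\bar b+\varepsilon^2(\hat b-\bar\sigma\theta)+e^1\big]dt\\&+\big[\sigma^0(t,X^\varepsilon)-\bar\sigma+\varepsilon^2D+e^2\big]dW+\big[\varepsilon N+e^3\big]dW',\end{aligned} \tag{8}$$
where
$$|e^1_t|\le C\kappa(\varepsilon^2\|\Delta\|_t+\varepsilon^4w_t),\qquad |e^2_t|\le C(\varepsilon^2\|\Delta\|_t+\varepsilon^3w_t),\qquad |e^3_t|\le C(\varepsilon\|\Delta\|_t+\varepsilon^3w_t).$$
Since $\kappa\varepsilon\le1$, all three errors satisfy the last bound. By (5), $\|\Delta\|_{\mathcal S^k}\le C_k\varepsilon$ for every $k$.

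Let $\nu\in\mathbb M^2$ be arbitrary, and let $(p,q)$ be the pair it generates. For $a\in U^r$ and an $m\times m$ matrix $\mathsf K$, define
$$\Lambda_t(a,\mathsf K)=\ell_t(a)-\bar\ell_t+p_t\cdot(b_t(a)-\bar b_t)+q_t:\Big(\sigma_t(a)\mathsf K^\top-\tfrac12\bar\sigma_t(I+\mathsf K\mathsf K^\top)\Big),$$
and put
$$\mathcal I=\mathbb E\int_0^T\Big(q:\bar\sigma S+\sum_{j=1}^r\Lambda_t(\mathbf u^j_t,K_{j,t})\Big)dt .$$
Note that $\Lambda_t(\bar{\mathbf u}_t,I)=0$.

**Proposition 3.** *There is a constant $C_\kappa$, independent of $\varepsilon$ and of $\theta$ with $|\theta|\le\kappa$, such that*
$$0\le\mathbb E\big[\Psi(X^\varepsilon)-\Psi(\bar X)-\langle\nu,\Delta\rangle\big]+\varepsilon^2\mathcal I+\varepsilon^2\,\mathbb E\int_0^T(Z-\bar\sigma^\top p)\cdot\theta\,dt+C_\kappa\varepsilon^3. \tag{9}$$

*Proof.* Here $O(\cdot)$ may depend on $\kappa$, but not on $\theta$. Let
$$\mathcal J^\varepsilon=h(X^\varepsilon)+\sum_{j=0}^r\lambda_j\int_0^T\ell^j(t,X^\varepsilon)\,dt.$$
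In $L^2(\mathbb P)$ we have $\mathcal J^\varepsilon=\bar{\mathcal J}+O(\varepsilon)$ and $d\mathbb Q/d\mathbb P=1+\varepsilon^2\int_0^T\theta\cdot dW+O(\varepsilon^4)$. The density has all moments, so Lemma 2 applies under $\mathbb Q$. It gives
$$0\le\mathbb E^{\mathbb Q}\mathcal J^\varepsilon-J(\bar u)=\mathbb E[\mathcal J^\varepsilon-\bar{\mathcal J}]+\varepsilon^2\mathbb E\int_0^TZ\cdot\theta\,dt+O(\varepsilon^3).$$
By (L),
$$\mathbb E[\mathcal J^\varepsilon-\bar{\mathcal J}]=\mathbb E\Big[h(X^\varepsilon)-h(\bar X)+\int_0^T\Big(\ell^0(t,X^\varepsilon)-\bar\ell+\varepsilon^2\sum_{j\ge1}(\ell_t(\mathbf u^j)-\bar\ell)\Big)dt\Big]+O(\varepsilon^3).$$
Apply (1) to $\Delta$, using (8). The $dW'$ term contributes nothing, and $e^1,e^2$ are $O(\varepsilon^3)$ in $\mathbb L^2$. Adding the resulting identity to the two displays above gives (9). $\square$

## 6. Proof of Theorem 1

By (L), for any $(p,q)\in\mathbb L^2\times\mathbb L^2$ there is $\Xi\in L^2(\Omega)$ such that
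$$|\Psi(x)-\Psi(x')|\le(\Xi+C\|x\|+C\|x'\|)\,\|x-x'\|. \tag{10}$$

### Step 1: optimality produces the measure

Take the trivial variation, so that $\hat b$, $D$, $N$ and $\mathcal I$ vanish. Let $\theta$ be bounded and $\mathbb F$-progressive, and put $Y^{(\theta)}=\int\bar\sigma\theta\,dt$. By (8) and (5),
$$\|\Delta\|_{\mathcal S^2}\le C\varepsilon^2\|Y^{(\theta)}\|_{\mathcal S^2}+C\varepsilon^3 .$$
Apply (9) with $\nu=0$ and use (10). Divide by $\varepsilon^2$ and let $\varepsilon\to0$. Doing this for both $\theta$ and $-\theta$ gives
$$\Big|\mathbb E\int_0^TZ\cdot\theta\,dt\Big|\le C\|Y^{(\theta)}\|_{\mathcal S^2}.$$

So $Y^{(\theta)}\mapsto\mathbb E\int_0^T Z\cdot\theta\,dt$ is a well-defined bounded linear functional on a subspace of $L^2(\Omega;\mathcal C)$. By Hahn–Banach and (F1), it is represented by some $\nu\in\mathbb M^2$.

Fix this $\nu$ and the pair $(p,q)$ it generates. By (1), $\mathbb E\int Z\cdot\theta\,dt=\mathbb E\int p\cdot\bar\sigma\theta\,dt$ for all bounded $\theta$. Hence
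$$Z=\bar\sigma^\top p .$$
The term of (9) that contains $\theta$ explicitly now vanishes.

### Step 2: steering the perturbation

Take any variation with $N=0$. Let $y=\int\beta\,dt$, with $\beta$ bounded and $\mathbb F$-progressive. We claim that
$$\mathbb E\langle\nu,y\rangle\le\mathcal I+\mathbb E\Big[h^\circ(\bar X;y)+\int_0^TH_t^\circ(\bar X;y)\,dt\Big]. \tag{11}$$

Put $z=\varepsilon^{-2}\Delta-y$. Since $N=0$, (8) gives $z_0=0$ and
$$dz=(f-\bar\sigma\theta)\,dt+g\,d(W,W'),\qquad |f_t|+|g_t|\le C(\|z\|_t+w_t). \tag{12}$$

Fix a grid of mesh $\delta$. Define $\theta$ recursively by setting, on the $k$-th cell,
$$\vartheta_t=\delta^{-1}\bar\sigma_t^+z_{k\delta},\qquad\theta_t=\vartheta_t\mathbf 1_{\{|\vartheta_t|\le\kappa\}} .$$
This is possible because $z_{k\delta}$ depends only on the values of $\theta$ before time $k\delta$. The rank assumption gives $\bar\sigma\bar\sigma^+=I$, so
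$$\bar\sigma_t\theta_t=\delta^{-1}z_{k\delta}-\rho_t,\qquad\rho_t=\delta^{-1}z_{k\delta}\mathbf 1_{\{|\vartheta_t|>\kappa\}} .$$
In particular $|\bar\sigma_t\theta_t|\le\delta^{-1}\|z\|_t$. By (5), $\|z\|_{\mathcal S^8}\le C_\delta$, uniformly in $\kappa$ and $\varepsilon\le1/\kappa$. Moreover,
$$\{|\vartheta|>\kappa\}\subset\{|\bar\sigma^+|>\sqrt\kappa\}\cup\{\|z\|>\delta\sqrt\kappa\}.$$
The measure of the right side tends to $0$ as $\kappa\to\infty$, uniformly in $\varepsilon$. By Hölder's inequality, we can fix $\kappa=\kappa(\delta)$ such that $\|\rho\|_{\mathbb L^4}\le1$ for all allowed $\varepsilon$.

Let $V=\int(f+\rho)\,dt+\int g\,d(W,W')$. On the $k$-th cell,
$$z_t=\Big(1-\frac{t-k\delta}\delta\Big)z_{k\delta}+V_t-V_{k\delta}.$$
Thus $z_{(k+1)\delta}=V_{(k+1)\delta}-V_{k\delta}$, and so $\|z\|\le2\operatorname{osc}_\delta V$. By (6) and (12),
$$\mathbb E\|z\|^4\le C\delta\,(\mathbb E\|z\|^4+1),$$
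with $C$ independent of $\delta$. The left side is finite. For small $\delta$ we therefore obtain
$$\|X^\varepsilon-\bar X-\varepsilon^2y\|_{\mathcal S^4}\le C\delta^{1/4}\varepsilon^2 .$$

Insert this estimate in (9) and use (10):
$$\mathbb E\langle\nu,y\rangle\le\mathcal I+\varepsilon^{-2}\,\mathbb E[\Psi(\bar X+\varepsilon^2y)-\Psi(\bar X)]+C\delta^{1/4}+C_{\kappa(\delta)}\varepsilon .$$
The difference quotients of $H_t$ are dominated by $C(w_t+|p_t|+|q_t|)$, and those of $h$ by $C(1+\|\bar X\|)$. Let $\varepsilon\to0$, using Fatou's lemma, and then let $\delta\to0$. This proves (11).

### Step 3: the minimum condition

Taking $y=0$ in (11) shows that $\mathcal I\ge0$ whenever $N=0$.

First take $u'=\bar u$ and $K_j=I$. Then $\mathbb E\int(\bar\sigma^\top q):S\,dt\ge0$ for every bounded antisymmetric $S$, so $\bar\sigma^\top q$ is symmetric. Hence
$$\Gamma=q\bar\sigma^+=(\bar\sigma^+)^\top(\bar\sigma^\top q)\bar\sigma^+$$
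is symmetric, and $\Gamma\bar\sigma=(\bar\sigma^+)^\top q^\top\bar\sigma=q$.

For $\mathsf K=\bar\sigma_t^+\sigma_t(a)$ we have $\bar\sigma_t\mathsf K=\sigma_t(a)$. Substituting $q=\Gamma\bar\sigma$ gives
$$\Lambda_t(a,\mathsf K)=G_t(a)-G_t(\bar{\mathbf u}_t).$$

Now fix $v\in U$ and a progressive set $\mathcal A$. Let $S=0$, and let $u'=v$ on $\mathcal A$ and $u'=\bar u$ elsewhere. Put $K_{j,t}=\bar\sigma_t^+\sigma_t(\bar{\mathbf u}_t^{j,v})$ if $(t-d_j,\omega)\in\mathcal A$, and $K_{j,t}=I$ otherwise. Then $N=0$. If the $K_j$ are bounded, $\mathcal I\ge0$ reads
$$\mathbb E\int_0^T\mathbf 1_{\mathcal A}\sum_{j:\ t+d_j\le T}\big[G_{t+d_j}(\bar{\mathbf u}^{j,v}_{t+d_j})-G_{t+d_j}(\bar{\mathbf u}_{t+d_j})\big]dt\ge0. \tag{13}$$

In the delayed case the $K_j$ are bounded by assumption. Since $\mathcal A$ is arbitrary, (M) follows.

In the undelayed case, (13) holds for every progressive $\mathcal A\subset\{|\bar\sigma_t^+\sigma_t(v)|\le k\}$ and every $k$. So $G_t(v)\ge G_t(\bar u_t)$ a.e. Using a countable dense set of points $v$ and continuity gives (M).

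### Step 4: the adjoint inclusion

Let $\mathsf S$ be the disjoint union of $[0,T]\times\Omega$, with the progressive $\sigma$-field, and $\Omega$. On $L^2(\mathsf S;\mathcal C)$ define
$$\Pi(\zeta,\zeta^h)=\mathbb E\int_0^TH_t^\circ(\bar X;\zeta_t)\,dt+\mathbb E\,h^\circ(\bar X;\zeta^h).$$
The integrands are measurable, because the upper limits defining them can be taken over countable sets. By (L), $\Pi$ is sublinear and bounded by a multiple of the norm.

Embed the processes $y$ of Step 2 in this space by $y\mapsto((y_{\cdot\wedge t})_t,\,y)$. For the trivial variation, (11) says that the linear functional $y\mapsto\mathbb E\langle\nu,y\rangle$ is dominated by $\Pi$. By Hahn–Banach and (F1), it has an extension that is dominated by $\Pi$ and represented by some $(\mu_t,\mu^h)$.

Test the domination on $\mathbf 1_{\mathcal A}x$, where $\mathcal A\subset\mathsf S$ is measurable and $x$ lies in a countable dense subset of $\mathcal C$. This gives $\mu_t\in\partial H_t(\bar X)$ a.e. and $\mu^h\in\partial h(\bar X)$ a.s. In particular, $\mu_t$ is carried by $[0,t]$.

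Hence $\hat\nu=\mu^h+\int_0^T\mu_t\,dt$ satisfies $\mathbb E\langle\hat\nu,y\rangle=\mathbb E\langle\nu,y\rangle$ for all such $y$. Let $(\hat p,\hat q)$ be the pair generated by $\hat\nu$. By (1), $\hat p=p$ a.e. Both processes are right-continuous and vanish at $T$, so they are indistinguishable. Taking covariations with $W$ gives $\hat q=q$. Thus $(p,q)$ solves the adjoint inclusion.

Finally, $Z=\bar\sigma^\top p$ determines $p$ because $\bar\sigma^\top$ is injective, and $p$ determines $q$. $\square$

## 7. Proof of Theorem 2

### Step 1: the first adjoint

We use Riesz representation, as in [13, 22]. For $(\beta,\gamma)\in\mathbb L^2\times\mathbb L^2$, let $Y=\mathcal T(\int\beta\,dt+\int\gamma\,dW)$. By (5), the linear functional
$$\Phi(\beta,\gamma)=\mathbb E\Big[\nabla h(\bar X)[Y]+\int_0^T\nabla\bar\ell_t[Y]\,dt\Big]$$
is bounded. The drift and diffusion of $Y$ are $\beta'=\beta+\nabla\bar b[Y]$ and $\gamma'=\gamma+\nabla\bar\sigma[Y]$. These range over all of $\mathbb L^2\times\mathbb L^2$.

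For any $(p,q)\in\mathbb L^2\times\mathbb L^2$, the measure $\nu=\nabla\Psi(\bar X)$ satisfies
$$\mathbb E\langle\nu,Y\rangle-\mathbb E\int_0^T(p\cdot\beta'+q:\gamma')\,dt=\Phi(\beta,\gamma)-\mathbb E\int_0^T(p\cdot\beta+q:\gamma)\,dt .$$
Under (S), Clarke gradients are ordinary derivatives. So, by Lemma 1, $(p,q)$ solves the adjoint inclusion exactly when it is the Riesz representative of $\Phi$. This proves existence and uniqueness. Fix this pair and $\nu=\nabla\Psi(\bar X)$.

### Step 2: the second adjoint

By (S), $\sup_x\|\nabla^2\Psi(x)\|$ is bounded by a variable in $L^2$. So the symmetric bilinear form
$$\mathcal B(\eta,\zeta)=\mathbb E\,\nabla^2\Psi(\bar X)[Y^\eta,Y^\zeta]$$
satisfies $|\mathcal B(\eta,\zeta)|\le C\|\eta\|_{\mathbb L^4}\|\zeta\|_{\mathbb L^4}$.

Let $\mathcal A$ be an $\mathbb F$-progressive set, and put $s=\mathbf 1_{\mathcal A}-\mathbf 1_{\mathcal A^c}$. By Lévy's theorem, $(W,\int s\,dB)$ has the same law as $(W,B)$. Strong uniqueness then gives $\mathcal B(s\eta,s\zeta)=\mathcal B(\eta,\zeta)$. Consequently
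$$\mathcal B(\mathbf 1_{\mathcal A}\eta,\mathbf 1_{\mathcal A^c}\zeta)=0 .$$

Let $(\mathsf e_i)$ be the standard basis of $\mathbb R^n$. The set function $\mathcal A\mapsto\mathcal B(\mathbf 1_{\mathcal A}\mathsf e_i,\mathbf 1_{\mathcal A}\mathsf e_k)$ is therefore additive. Its modulus is at most $C\,(dt\otimes\mathbb P)(\mathcal A)^{1/2}$. So it is an absolutely continuous signed measure, with a progressive density $P^{ik}=P^{ki}$.

For finitely valued $\eta,\zeta$ we obtain $\mathcal B(\eta,\zeta)=\mathbb E\int\eta^\top P\zeta\,dt$. For a finitely valued real process $f$, take $\eta=\operatorname{sgn}(f)|f|^{1/2}\mathsf e_i$ and $\zeta=|f|^{1/2}\mathsf e_k$. This gives $|\mathbb E\int P^{ik}f\,dt|\le C\|f\|_{\mathbb L^2}$, so $P\in\mathbb L^2$. Now (3) follows by density, and it clearly determines $P$.

### Step 3: the expansion

Take any variation, with $\theta=0$ and $\kappa=1$. Let $Y=\mathcal T(\int N\,dW')$ and $z=\varepsilon^{-1}\Delta-Y$. By (8) and (S), the drift and diffusion of $z$ are bounded by
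$$C\big(\|z\|_t+\varepsilon\|Y\|_t^2+\varepsilon w_t+\|\Delta\|_t\big).$$
Hence $\|z\|_{\mathcal S^4}\le C\varepsilon$, by (5). Taylor's formula and dominated convergence give
$$\varepsilon^{-2}\,\mathbb E[\Psi(X^\varepsilon)-\Psi(\bar X)-\langle\nu,\Delta\rangle]\longrightarrow\tfrac12\mathbb E\,\nabla^2\Psi(\bar X)[Y,Y]=\tfrac12\mathbb E\int_0^TP:NN^\top dt .$$
For the last equality, split $Y$ according to the components of $W'$. The cross terms vanish, as one sees by changing the sign of one component. The diagonal terms are given by (3).

Define
$$\Theta_t(a,\mathsf K)=\Lambda_t(a,\mathsf K)+\tfrac12P_t:(\sigma_t(a)-\bar\sigma_t\mathsf K)(\sigma_t(a)-\bar\sigma_t\mathsf K)^\top .$$
Then (9) yields, for every variation,
$$\mathbb E\int_0^T\Big(q:\bar\sigma S+\sum_{j=1}^r\Theta_t(\mathbf u^j_t,K_{j,t})\Big)dt\ge0. \tag{14}$$

### Step 4: optimizing the rotation

Since $\Theta_t(\bar{\mathbf u}_t,I)=0$, varying $S$ alone shows that $\bar\sigma^\top q$ is symmetric. Hence so is $R$. Substituting $q=P\bar\sigma-M$ gives
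$$\begin{aligned}\Theta_t(a,\mathsf K)={}&\delta\ell+p\cdot\delta b+\tfrac12P:\big(\sigma_t(a)\sigma_t(a)^\top-\bar\sigma\bar\sigma^\top\big)\\&+\tfrac12\operatorname{tr}R+\tfrac12\operatorname{tr}(\mathsf K^\top R\mathsf K)-\mathsf K:M^\top\sigma_t(a).\end{aligned} \tag{15}$$
For $a=\bar{\mathbf u}_t$ this equals $\frac12\operatorname{tr}((\mathsf K-I)^\top R(\mathsf K-I))$. Varying $K_1$ alone in (14) therefore shows that $R\ge0$ a.e.

Fix $v$ and $\mathcal A$, and take $u'$ and $S=0$ as in Step 3 of Section 6. Choose a dense sequence of matrices that starts with $I$. If $(t-d_j,\omega)\in\mathcal A$, let $K_{j,t}$ be the first minimizer of $\Theta_t(\bar{\mathbf u}^{j,v}_t,\cdot)$ among the first $k$ matrices of the sequence. Otherwise let $K_{j,t}=I$.

As $k\to\infty$, the minima decrease from the integrable process $\Theta_t(\bar{\mathbf u}_t^{j,v},I)$ to
$$\underline\Theta^j_t=\inf_{\mathsf K}\Theta_t(\bar{\mathbf u}_t^{j,v},\mathsf K).$$
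Monotone convergence in (14) gives
$$\mathbb E\int_0^T\mathbf 1_{\mathcal A}\sum_{j:\ t+d_j\le T}\underline\Theta^j_{t+d_j}\,dt\ge0. \tag{16}$$
Taking $\mathcal A=[0,T]\times\Omega$ shows that each $\underline\Theta^j$ is integrable on $\{t\ge d_j\}$. In particular it is finite a.e. there.

Let $a=\bar{\mathbf u}^{j,v}_t$. Where the infimum of (15) is finite, the columns of $M^\top\sigma_t(a)$ lie in the range of $R$. The infimum is then attained at $\mathsf K_*=R^+M^\top\sigma_t(a)$. Using $\operatorname{tr}R=MR^+M^\top:\bar\sigma\bar\sigma^\top$, we get
$$\underline\Theta_t^j=G_t(a)-G_t(\bar{\mathbf u}_t).$$
So (16) is (13), and (M) follows as before.

Finally, $R(I-\mathsf K_*)=-M^\top\delta\sigma$. Therefore
$$\Theta_t(a,I)-\underline\Theta^j_t=\tfrac12\operatorname{tr}\big((I-\mathsf K_*)^\top R(I-\mathsf K_*)\big)=\tfrac12MR^+M^\top:\delta\sigma\delta\sigma^\top ,$$
which is (4). $\square$
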